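\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pad}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the stable smoothability of Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biaggi-Draisma-Seynnaeve used non-smoothable Gorenstein algebras to show
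that Robeva's quadratic equations do not characterise limits of complex
orthogonally decomposable (``odeco'') tensors. We prove that
non-smoothability never survives the addition of squares: for {\em every}
polynomial $F$, the apolar algebra of $F+y_1^2+\cdots+y_k^2$ is smoothable
for all large $k$. We also determine exactly which $k$ work: the dimension
of the new algebra must reach the border rank of the iterated
multiplication in the old one. For general $F$ of any degree in $m$
variables, we find this threshold asymptotically as $m \to \infty$. It
follows that a local Gorenstein algebra is smoothable as soon as the square
of its maximal ideal is small enough compared with the algebra. It also
follows that every nilpotent symmetric tensor, of any order, that satisfies
Robeva's equations is a limit of odeco tensors in a larger space. In order
three, we describe all tensors that are such limits.
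\end{abstract}

\maketitle

\section{Introduction}

Orthogonally decomposable (odeco) tensors satisfy quadratic equations found
by Robeva \cite{Robeva16}. For a symmetric tensor of order three, these
equations say that a certain commutative algebra is associative, and over
the real numbers they have no other solutions \cite{Boralevi17}. Over the
complex numbers, they have solutions that are not even limits of odeco
tensors \cite{Koiran21}. Biaggi, Draisma and Seynnaeve \cite{Biaggi22}
explained this by the existence of finite-dimensional Gorenstein algebras
that are not {\em smoothable}, i.e., not limits of reduced algebras. They
obtained a nilpotent counterexample in dimension $12$ and showed that unital
counterexamples first occur in dimension $14$.

So the underlying problem is to understand which Gorenstein algebras are
smoothable. The same problem governs the equations for secant varieties of
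high Veronese embeddings \cite{Buczynska14}. Non-smoothable Gorenstein
algebras exist from dimension $14$ on and are abundant in large dimension
\cite{Iarrobino78,Iarrobino84}. The general positive results, by contrast,
require some invariant to be below a small constant. For instance, by
\cite{Casnati15}, a local Gorenstein algebra is smoothable if its dimension
is at most $13$, or if its Hilbert function satisfies $H(2) \leq 5$ and
$H(3) \leq 2$.

In this paper we prove a positive result that applies to all local
Gorenstein algebras. Such an algebra $A$ is the apolar algebra of a
polynomial $F$. Write $A\pad{k}$ for the apolar algebra of
$F+y_1^2+\cdots+y_k^2$, where the $y_i$ are new variables; this operation
raises $H(1)$ by $k$ and, if $\deg F \geq 2$, leaves the rest of the Hilbert
function alone. We show that $A\pad{k}$ is {\em always} smoothable for large
$k$. More precisely, it is smoothable if and only if $\Spec A$ is contained
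in a smoothable scheme of length $\dim A+k$. One consequence is that, for
any prescribed values of $H(2),H(3),\ldots$, all local Gorenstein algebras
with sufficiently large $H(1)$ are smoothable.

For tensors, our results mean that a nilpotent solution of Robeva's
equations can fail to be a limit of odeco tensors only for lack of room: it
becomes such a limit when the ambient space is enlarged. This holds for
symmetric tensors of every order. We also settle, in the negative, the
question raised at the end of \cite[Section 6]{Biaggi22} whether a tensor is
a limit of odeco tensors whenever its unitalisation is. We do not address
the dimensions between $4$ and $11$ left open in \cite{Biaggi22} when no
enlargement is allowed.

The key idea is to avoid constructing a deformation. We regard the structure
tensor of $A\pad{k}$, {\em together with the inclusion of $A$}, as a point
in a representation of an orthogonal group. The orbit of this point is
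closed, so it suffices to approximate the values of the invariants. These
are indexed by graphs. The trees see only the multiplication in $A$, and the
other graphs can be controlled by a small perturbation.

The description of orthogonal invariants by graphs is central in the work of
Szegedy \cite{Szegedy07} and of Draisma-Gijswijt-Lov\'asz-Regts-Schrijver
\cite{Draisma12} on partition functions, and closed orbits are studied in
that context by Draisma-Regts \cite{Draisma13}. The operation
$A \mapsto A\pad{k}$ is also well known. It is a connected sum, and
$A\pad{k}$ is a limit of algebras isomorphic to $A \times \CC^k$, so that it
is smoothable {\em if $A$ is}; see \cite{Casnati13,Casnati15,Casnati16}.
Oszer \cite{Oszer26} uses other connected sums to find non-reduced points of
the Gorenstein locus. Finally, Buczy\'nski and Jagie{\l}{\l}a-Jelisiejew
have shown that a tensor of border rank $r$ is a restriction of some tensor
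of minimal border rank $r$; see \cite{Jagiella26}. Our
Theorem~\ref{thm:Main} is related in spirit. The difference is that our
larger object is prescribed in advance and is again a Gorenstein algebra.

\subsection{Organisation of this paper}
Section~\ref{sec:Setup} contains the definitions and our main results
(Theorems~\ref{thm:Main}, \ref{thm:Bounds} and~\ref{thm:Odeco}). In
Section~\ref{sec:Graphs} we compute graph invariants and show that the
relevant orbit is closed. In Section~\ref{sec:Criterion} we derive the
criterion on which everything else rests, and in Section~\ref{sec:Many} we
show that this criterion can always be met. The three theorems are proved in
Sections~\ref{sec:Main}, \ref{sec:Bounds} and~\ref{sec:Odeco}. The last of
these also treats tensors of higher order (Theorem~\ref{thm:Higher}) and the
question about unitalisation.

\section{Set-up} \label{sec:Setup}

\subsection{Tensors and algebras}
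We work over $\CC$, and limits are taken in the Euclidean topology. Recall
that the Euclidean and Zariski closures of a constructible set agree. A
{\em quadratic space} is a finite-dimensional vector space $V$ with a
nondegenerate symmetric bilinear form $(.|.)$. Direct sums of quadratic
spaces are orthogonal. Using the form, we view $T \in S^3 V$ as a symmetric
trilinear form on $V$, and we define a commutative product $ab=\mu_T(a,b)$
by $(ab|c)=T(a,b,c)$. We use the notation of \cite{Biaggi22}.

\begin{de}
The variety $X(V) \subseteq S^3 V$ defined by {\em Robeva's equations}
consists of the tensors $T$ for which $\mu_T$ is associative. A tensor is
{\em strongly odeco} if it equals $\sum_i \lambda_i e_i^{\otimes 3}$ for
some orthonormal basis $(e_i)_i$ and scalars $\lambda_i$. The closure of the
set of strongly odeco tensors is denoted $Y(V)$.
\end{de}

The variety $Y(V)$ is contained in $X(V)$, and it is irreducible of
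dimension $\binom{n+1}{2}$, where $n=\dim V$. For $w \in (\CC^*)^n$, let
$\CC^n_w$ be $\CC^n$ with the coordinatewise product and the form
$(a|b)=\sum_i w_i a_i b_i$. Up to isometric isomorphism, these are precisely
the algebras of the strongly odeco tensors with all $\lambda_i \neq 0$; the
relation is $w_i=\lambda_i^{-2}$.

For $T \in X(V)$, the algebra $V$ is an orthogonal direct sum of ideals
\begin{equation} \label{eq:Decomposition}
V=V_1 \oplus \cdots \oplus V_r \oplus V_{\mathrm{nil}}
\end{equation}
with each $V_i$ unital and local and $V_{\mathrm{nil}}$ nilpotent
\cite[Section 3]{Biaggi22}. We call $V_1 \oplus \cdots \oplus V_r$ the
{\em unital part}. The unital algebras that arise from elements of $X(V)$
are the {\em Gorenstein} algebras. We always equip a Gorenstein algebra with
a form $(.|.)$ of this kind, and write $\varphi(a):=(1|a)$, so that
$(a|b)=\varphi(ab)$.

\subsection{Smoothable algebras}
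We say that an algebra $A$ is a {\em degeneration} of an algebra $C$ if its
multiplication is a limit of multiplications, on the same vector space, that
define algebras isomorphic to $C$. A unital algebra of dimension $N$ is
{\em smoothable} if it is a degeneration of $\CC^N$. We use two standard
facts \cite{Blaser16,Buczynski17}. First, $A$ is smoothable if and only if
$\Spec A$, in one or equivalently every embedding into a projective space,
is a flat limit of reduced schemes. Second, a product of unital algebras is
smoothable if and only if all factors are.

\subsection{Padding}

\begin{de}
Let $T \in X(V)$. We call the algebra $V$ {\em punctual} if it is nilpotent,
or if it is unital and local of dimension at least $2$.
\end{de}

In a punctual algebra, the multiplication $L_a$ by an element $a$ has a
single eigenvalue $\eps(a)$, and $\eps:V \to \CC$ is linear and
multiplicative. Define $z \in V$ by $(z|a)=\eps(a)$. Then $az=\eps(a)z$ for
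all $a$. In the nilpotent case $z=0$, and in the local case $z$ spans the
socle. In both cases $\eps(z)=0$.

\begin{de}
Let $V$ be punctual and let $W$ be a quadratic space. The {\em padding}
$V\pad{W}$ is the quadratic space $V \oplus W$ with the product
\[ (a+u)(a'+u'):=aa'+(u|u')z+\eps(a)u'+\eps(a')u
\qquad (a,a' \in V,\ u,u' \in W). \]
We denote its tensor by $T\pad{W}$, and write $V\pad{k}$ if $\dim W=k$.
\end{de}

Explicitly, the value of $T\pad{W}$ on three vectors $a_i+u_i$ is
\begin{equation} \label{eq:Padding}
T(a_1,a_2,a_3)+\eps(a_1)(u_2|u_3)+\eps(a_2)(u_1|u_3)+\eps(a_3)(u_1|u_2).
\end{equation}
For four vectors $b_i=a_i+u_i$, the number $(b_1b_2|b_3b_4)$ is the sum of
$(a_1a_2|a_3a_4)$ and the six terms of the shape
$\eps(a_1)\eps(a_2)(u_3|u_4)$. This is symmetric in the $b_i$, so
$V\pad{W}$ is associative. It is again punctual, with the same $z$, and it
contains $V$ as a subalgebra.

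\begin{ex}
If $V$ is nilpotent, then $T\pad{W}$ is just $T$, regarded as an element of
$S^3(V \oplus W)$.

By Macaulay duality, a local Gorenstein algebra $A \neq \CC$ is the
{\em apolar algebra} $\CC[\partial_{x_1},\ldots,\partial_{x_m}]/\Ann(F)$ of
a nonconstant polynomial $F$, with $\varphi(\Theta)=(\Theta F)(0)$. Then
$A\pad{k}$ is the apolar algebra of $F+y_1^2+\cdots+y_k^2$. To see this,
send the $\partial_{y_i}$ to a basis $u_i$ of $W$ with
$(u_i|u_j)=2\delta_{ij}$.
\end{ex}

\subsection{The main question}

\begin{que} \label{que:Central}
Given a local Gorenstein algebra $A$, for which $k$, if any, is $A\pad{k}$
smoothable?
\end{que}

The answer involves the form
\[ P_D(a):=\varphi(a^D) \]
of degree $D$ on $A$, which encodes the multiplication of $D-1$ elements.
The {\em border rank} of a form of degree $D$ is the least $r$ such that the
form is a limit of sums of $r$ $D$-th powers of linear forms.

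\begin{thm} \label{thm:Main}
Let $A$ be a local Gorenstein algebra of dimension $n \geq 2$, let
$k \geq 0$, and set $N:=n+k$. The following are equivalent.
\begin{enumerate}
\item $A\pad{k}$ is smoothable.
\item $A$ is a quotient of a smoothable algebra of dimension $N$.
\item $P_D$ has border rank at most $N$ for all $D \geq 2$.
\item $P_D$ has border rank at most $N$ for some $D \geq N+n-1$.
\end{enumerate}
These conditions hold whenever $N \geq 2^{n-1}$. For all sufficiently large
$k$, the algebra $A\pad{k}$ is even a degeneration of $\CC[t]/(t^N)$.
\end{thm}

Note that the algebra in (2) is not required to be Gorenstein, and that the
inclusion $A \subseteq A\pad{k}$ goes in the opposite direction to the map
in (2).

\subsection{The number of squares}
If $A$ has maximal ideal $M$, then its {\em embedding dimension} is
$\dim M/M^2$, and its {\em socle degree} is the largest $s$ with
$M^s \neq 0$.

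\begin{thm} \label{thm:Bounds}
Let $m \geq 1$ and $s \geq 2$, and let $A$ be as in Theorem~\ref{thm:Main},
of embedding dimension at most $m$ and socle degree at most $s$. Then
$A\pad{k}$ is smoothable if
\[ n+k \geq \frac{1}{m}\binom{m+s}{s}+s+\frac{m+3}{2}. \]
If $A$ is the apolar algebra of a general polynomial of degree $s$ in $m$
variables, then $A\pad{k}$ is not smoothable if
\[ n+k<\frac{1}{m+1}\binom{m+s}{s}. \]
\end{thm}

For $s \geq 3$, the ratio of the two bounds tends to $1$ as $m \to \infty$.
The following consequence of our results does not mention padding.

\begin{cor} \label{cor:Square}
Let $B$ be a local Gorenstein algebra with maximal ideal $M$, and set
$c:=\dim M^2$. If $\dim B \geq 4^c$, then $B$ is smoothable. For socle
degree at most a fixed $s \geq 2$, the bound $4^c$ can be replaced by
$O(c^{s-1})$. On the other hand, there is a non-smoothable $B$ of each
dimension $N$ with $2c \leq N<(c+1)(c+2)/6$, $c \geq 2$.
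\end{cor}

\subsection{Robeva's equations}
Our third theorem says what Robeva's equations do characterise, in every
dimension.

\begin{thm} \label{thm:Odeco}
Let $V$ be a quadratic space of dimension $n$ and let $T \in S^3 V$.
\begin{enumerate}
\item We have $T \in X(V)$ if and only if $(V,\mu_T)$ is a subalgebra of
$(V \oplus W,\mu_S)$ for some quadratic space $W$ and some
$S \in Y(V \oplus W)$.
\item We have $T \in Y(V \oplus W)$ for some quadratic space $W$ if and only
if $T \in X(V)$ and the unital part of $(V,\mu_T)$ is smoothable. In that
case, every $W$ of dimension at least $2^{n+1}$ will do.
\item Let $\dim W \geq 2^{n+1}$. Then $X(V)=Y(V \oplus W) \cap S^3 V$ if and
only if $n \leq 13$.
\end{enumerate}
\end{thm}

\section{Graph invariants} \label{sec:Graphs}

\subsection{Motivation}
Invariants of a tensor alone cannot decide whether it lies in $Y(V)$: they
do not distinguish a nilpotent element of $X(V)$ from $0$. We show here that
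for a padded tensor, they do decide this once the inclusion of $V$ is
recorded as well.

\subsection{Contracting along a graph}
By a {\em graph} we mean a connected graph, with loops and multiple edges
allowed, whose vertices all have degree $3$, and which has $l \geq 0$
numbered open ends, called {\em legs}. A single edge with two open ends and
no vertices also counts as a graph. The {\em genus} $g$ of a graph is its
first Betti number. If there are $v$ vertices, then $l=v+2-2g$.

Let $E$ be a quadratic space, $S \in S^3 E$, and $b_1,\ldots,b_l \in E$.
Place $S$ at each vertex of a graph $G$, place $b_1,\ldots,b_l$ at the legs,
and contract along all edges. We denote the resulting number by
$S_G(b_1,\ldots,b_l)$. The following computation is familiar from
two-dimensional topological field theory \cite{Abrams96}.

\begin{lm} \label{lm:Values}
Let $S \in X(E)$ and $N:=\dim E$, and let $G$ have genus $g$.
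\begin{enumerate}
\item If $g=0$, then $S_G(b_1,\ldots,b_l)=(b_1 \cdots b_{l-1}|b_l)$.
\item If $E$ is punctual, then $S_G(b_1,\ldots,b_l)$ equals
$N\eps(b_1)\cdots\eps(b_l)$ for $g=1$, and $0$ for $g \geq 2$.
\item If $E=\CC^N_w$, then
$S_G(b_1,\ldots,b_l)=\sum_{i=1}^N w_i^{1-g}(b_1)_i \cdots (b_l)_i$.
\end{enumerate}
\end{lm}

\begin{proof}
A tree, rooted at its last leg, prescribes an order and a bracketing for the
product of $b_1,\ldots,b_{l-1}$. This proves (1), and also (3) for $g=0$.

Let $g \geq 1$. Choose an orthonormal basis $e_1,\ldots,e_N$ and set
$h:=\sum_i e_i^2$. Cut $g$ edges of $G$ so that a tree remains. Contracting
along a cut edge amounts to placing $e_i$ at both new legs and summing over
$i$. So (1) gives
\[ S_G(b_1,\ldots,b_l)=\sum_i (c e_i|e_i)=\tr L_c,
\quad \text{where } c:=h^{g-1}b_1 \cdots b_l. \]
The product $c$ is nonempty, because $l+2g=v+2 \geq 3$. If $E$ is punctual,
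then $(h|b)=\tr L_b=N\eps(b)$ for all $b$. Hence $h=Nz$ and $\eps(h)=0$,
which gives (2). In $\CC^N_w$ we have $h=(w_1^{-1},\ldots,w_N^{-1})$, which
gives (3).
\end{proof}

\subsection{A closed orbit}

\begin{prop} \label{prop:Closed}
Let $T \in X(V)$ with $V$ punctual, set $E:=V \oplus W$, and let
$\cC \subseteq S^3 E$ be Zariski closed and stable under the orthogonal
group $\OO(E)$. Suppose that there are sequences $S^{(j)} \in \cC$ and
$\iota_j \in \Hom(V,E)$ such that
\[ \lim_{j \to \infty} S^{(j)}_G(\iota_j a_1,\ldots,\iota_j a_l)
=T\pad{W}_G(a_1,\ldots,a_l) \]
for all graphs $G$ and all $a_1,\ldots,a_l \in V$. Then $T\pad{W} \in \cC$.
\end{prop}

We do not assume that the sequences $S^{(j)}$ and $\iota_j$ themselves
converge.

\begin{proof}
Let $\iota_0:V \to E$ be the inclusion, and let $\Omega$ be the
$\OO(E)$-orbit of $(T\pad{W},\iota_0)$ in $S^3 E \times \Hom(V,E)$. The
isometric embeddings $V \to E$ form a closed subvariety $J$ of $\Hom(V,E)$,
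on which $\OO(E)$ acts transitively by Witt's theorem. For $\iota \in J$,
let $\iota^*:E \to V$ be its adjoint. Define $T_\iota \in S^3 E$ by letting
$T_\iota(b_1,b_2,b_3)$ be the expression \eqref{eq:Padding} with
$a_i:=\iota^* b_i$ and $u_i:=b_i-\iota\iota^* b_i$. Then
$\iota \mapsto T_\iota$ is an equivariant morphism that sends $\iota_0$ to
$T\pad{W}$. Hence $\Omega=\{(T_\iota,\iota) \mid \iota \in J\}$, and this is
Zariski closed.

Suppose that $T\pad{W} \notin \cC$. Then $\Omega$ and $\cC \times \Hom(V,E)$
are disjoint, closed and $\OO(E)$-stable. Since $\OO(E)$ is reductive, some
invariant polynomial $f$ equals $1$ on the first set and $0$ on the second
\cite[Corollary 1.2]{Mumford94}. By the first fundamental theorem for the
orthogonal group \cite{Weyl39}, $f(S,\iota)$ is a linear combination of
complete contractions of copies of $S$ and of vectors $\iota a$ with
$a \in V$. It is therefore a polynomial in finitely many of the functions
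$S_G(\iota a_1,\ldots,\iota a_l)$. So $0=f(S^{(j)},\iota_j)$ tends to
$f(T\pad{W},\iota_0)=1$, a contradiction.
\end{proof}

\section{A criterion for padded tensors} \label{sec:Criterion}

\subsection{Motivation}
Proposition~\ref{prop:Closed} imposes one condition for each graph. The
conditions for trees depend only on $V$. We now show that, for $\cC=Y(E)$,
they are the only ones that matter.

\subsection{Approximations}
From now on we suppress the index $j$ of our sequences.

\begin{de}
An {\em approximation of length $N$} of a punctual algebra $V$ consists of
sequences $w_1,\ldots,w_N$ in $\CC$ and $p_1,\ldots,p_N$ in $V^*$ such that
$p_i \to \eps$ for all $i$ and
\begin{equation} \label{eq:Approx}
\sum_{i=1}^N w_i\,p_i(a)^l \to (a^{l-1}|a)
\quad \text{for all } a \in V \text{ and all } l \geq 2.
\end{equation}
We write $\rho(V)$ for the least length of an approximation, or $\infty$ if
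there is none.
\end{de}

Any approximation can be made longer by adding terms with $w_i=0$ and
$p_i=\eps$. The next lemma allows us to make all weights large without
increasing the length.

\begin{lm} \label{lm:Weights}
Let $N \geq 2$, let $p_1,\ldots,p_N$ be sequences in $V^*$ with a common
limit $\eps$, and let $w_1,\ldots,w_N$ be sequences in $\CC$. Then there are
sequences $w'_1,\ldots,w'_N$ in $\CC^*$ such that $|w'_i| \to \infty$ for
all $i$ and $\sum_i (w'_i-w_i)p_i(a)^l \to 0$ for all $a$ and $l$.
\end{lm}

\begin{proof}
Choose a positive sequence $\delta \to 0$ with $\|p_i-\eps\| \leq \delta$
for all $i$, and set $Q:=\delta^{-1/2}$ and
$(\gamma_1,\ldots,\gamma_N):=(1,\ldots,1,1-N)$. For each $i$, at most one
$\tau \in \{Q,2Q,\ldots,(N+1)Q\}$ satisfies $|w_i+\tau\gamma_i|<Q/2$. So we
can choose $\tau$ in this set such that $w'_i:=w_i+\tau\gamma_i$ has
absolute value at least $Q/2$ for all $i$. Since $\sum_i \gamma_i=0$, we
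have
\[ \sum_i (w'_i-w_i)p_i(a)^l
=\tau\sum_i \gamma_i\big(p_i(a)^l-\eps(a)^l\big)=O(Q\delta), \]
and this tends to $0$.
\end{proof}

\subsection{The criterion}

\begin{prop} \label{prop:Criterion}
Let $T \in X(V)$ with $V$ punctual. Then $T\pad{W} \in Y(V \oplus W)$ if and
only if $\dim V+\dim W \geq \rho(V)$.
\end{prop}

\begin{proof}
Set $E:=V \oplus W$ and $N:=\dim E$. If $T\pad{W} \in Y(E)$, then
$T\pad{W}$ is a limit of tensors $S$ whose algebras are isometrically
isomorphic to algebras $\CC^N_w$. Let $p_1,\ldots,p_N$ be the coordinates of
such an isomorphism, restricted to $V$. The numbers $p_i(a)$ are the
eigenvalues of $\mu_S(a,.)$, so they tend to $\eps(a)$. The sum
$\sum_i w_i p_i(a)^l$ equals $(a^{l-1}|a)$ computed with $\mu_S$, so
\eqref{eq:Approx} holds. Hence $\rho(V) \leq N$.

Conversely, assume that $\rho(V) \leq N$. If $N \leq 1$, then $E$ is
nilpotent and $T\pad{W}=0$ lies in $Y(E)$. Otherwise, by
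Lemma~\ref{lm:Weights}, there is an approximation of length $N$ with nonzero
weights and $|w_i| \to \infty$. Identify $\CC^N_w$ isometrically with $E$,
let $S \in Y(E)$ be the tensor of $\CC^N_w$, and set
$\iota a:=(p_1(a),\ldots,p_N(a))$. For a graph $G$ of genus $g$,
Lemma~\ref{lm:Values}(3) gives
\[ S_G(\iota a_1,\ldots,\iota a_l)
=\sum_{i=1}^N w_i^{1-g}\,p_i(a_1)\cdots p_i(a_l). \]
For $g=0$ this tends to $(a_1 \cdots a_{l-1}|a_l)$, by polarisation of
\eqref{eq:Approx}. For $g=1$ it tends to $N\eps(a_1)\cdots\eps(a_l)$, since
$p_i \to \eps$. For $g \geq 2$ it tends to $0$, since $|w_i| \to \infty$. By
parts (1) and (2) of Lemma~\ref{lm:Values}, applied to the punctual algebra
$V\pad{W}$, these limits equal $T\pad{W}_G(a_1,\ldots,a_l)$. Now apply
Proposition~\ref{prop:Closed} with $\cC=Y(E)$.
\end{proof}

\section{Constructing approximations} \label{sec:Many}

\subsection{Motivation}
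We still need to know that $\rho(V)$ is finite. Unlike a deformation, an
approximation is subject to no flatness or orthogonality condition, so it
can be built one degree at a time.

\subsection{Functionals on a polynomial ring}
Let $P:=\CC[x_1,\ldots,x_m]$. We give its dual $P^*$ the topology of
pointwise convergence, which comes from a translation-invariant metric. Let
$\cL_r \subseteq P^*$ be the set of limits of sequences
$\sum_{i=1}^r w_i\,\mathrm{ev}_{q_i}$, where $\mathrm{ev}_q$ is evaluation
at $q \in \CC^m$ and all $q_i$ tend to $0$. By a diagonal argument, $\cL_r$
is closed.

Let $r(m,j)$ be the least $r$ such that a general form of degree $j$ in $m$
variables is a sum of $r$ powers of linear forms, with $r(m,0):=1$. Set
\[ R(m,s):=\sum_{j=0}^s r(m,j)
\leq \sum_{j=0}^s \binom{m+j-1}{j}=\binom{m+s}{s}. \]

\begin{lm} \label{lm:Functional}
If $\psi \in P^*$ vanishes on all forms of degree greater than $s$, then
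$\psi \in \cL_{R(m,s)}$.
\end{lm}

\begin{proof}
We use induction on $s$. For $s=0$, $\psi$ is a multiple of
$\mathrm{ev}_0$. Let $s \geq 1$. Since $\cL_{R(m,s)}$ is closed, we may
assume that $\psi$ is general. Its restriction to forms of degree $s$ then
equals $\sum_{i=1}^{r(m,s)} \mathrm{ev}_{q_i}$ for suitable points $q_i$.
For $t>0$, set
\[ \psi_t:=t^{-s}\sum_{i=1}^{r(m,s)} \mathrm{ev}_{tq_i}. \]
This functional agrees with $\psi$ in degree $s$, and in each higher degree
it tends to $0$ as $t \to 0$. Let $\eta_t$ agree with $\psi-\psi_t$ in
degrees less than $s$ and vanish in all other degrees. Then
$\psi_t+\eta_t \to \psi$. By induction, $\eta_t$ is within distance $t$ of a
combination of $R(m,s-1)$ evaluations at points of norm less than $t$.
Adding this combination to $\psi_t$ and letting $t \to 0$ proves the lemma.
\end{proof}

\subsection{Local and nilpotent algebras}

\begin{prop} \label{prop:Upper}
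Let $A$ be a local Gorenstein algebra of dimension $n \geq 2$, embedding
dimension at most $m$ and socle degree at most $s$. Then
$\rho(A) \leq R(m,s)$ and $\rho(A) \leq 2^{n-1}$.
\end{prop}

\begin{proof}
Choose a surjection $\pi:P \to A$ that maps the variables into the maximal
ideal, and a linear section $\sigma$ of $\pi$. By Lemma~\ref{lm:Functional},
$\varphi \circ \pi$ is a limit of sums $\sum_i w_i\,\mathrm{ev}_{q_i}$ with
$R(m,s)$ terms and $q_i \to 0$. Set $p_i(a):=(\sigma a)(q_i)$. Then
$p_i(a) \to (\sigma a)(0)=\eps(a)$, and
\[ \sum_i w_i p_i(a)^l \to \varphi\big(\pi((\sigma a)^l)\big)=(a^{l-1}|a).
\]
This proves the first bound. If $m$ and $s$ are the actual embedding
dimension and socle degree, then $m+s \leq n$, and so
$R(m,s) \leq \binom{m+s}{s} \leq 2^{n-1}$.
\end{proof}

Now let $T \in X(V)$ with $V$ nilpotent of dimension $n$. Its
{\em unitalisation} \cite[Section 6]{Biaggi22} is the local Gorenstein
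algebra $\widetilde{V}$ spanned by a unit element $1$, the space $V$, and a
socle element $y$. The product of $a,b \in V$ in $\widetilde{V}$ is
$ab+(a|b)y$. The vectors $1$ and $y$ are isotropic and perpendicular to $V$,
and $(1|y)=1$. We write $\widetilde{T}$ for the tensor of $\widetilde{V}$.

\begin{lm} \label{lm:Nilpotent}
We have $\rho(V) \leq \rho(\widetilde{V})-1<2^{n+1}$.
\end{lm}

\begin{proof}
Take an approximation of $\widetilde{V}$ of length $N$. As $p_N(1) \to 1$,
we may define
\[ \theta:V \to \widetilde{V}, \quad
\theta(a):=a-\frac{p_N(a)}{p_N(1)} \cdot 1. \]
Since $\eps$ vanishes on $V$, the maps $\theta$ tend to the inclusion, and
$p_i \circ \theta \to 0$. For each $l$, the forms $\sum_i w_i p_i^l$
converge in the finite-dimensional space $S^l\widetilde{V}^*$. Therefore
$\sum_i w_i p_i(\theta a)^l$ tends to $(a^{l-1}|a)$ computed in
$\widetilde{V}$, which is the same as in $V$ because $y \perp V$. So the
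$w_i$ and the $p_i \circ \theta$ form an approximation of $V$. Its last term
can be dropped, because $p_N \circ \theta=0$. The second inequality follows
from Proposition~\ref{prop:Upper}.
\end{proof}

\begin{ex}
The counterexample of \cite{Biaggi22} is a nilpotent tensor
$T \in X(\CC^{12})$ whose unitalisation has Hilbert function $(1,6,6,1)$.
Since $R(6,3)=1+1+6+10=18$, this tensor lies in $Y(\CC^{17})$, although it
does not lie in $Y(\CC^{12})$. We do not claim that $17$ is optimal.
\end{ex}

\section{Proof of Theorem~\ref{thm:Main}} \label{sec:Main}

\subsection{The equivalences}
Consider the additional condition
\[ (0) \qquad \rho(A) \leq N. \]
By Proposition~\ref{prop:Upper}, it holds for $N \geq 2^{n-1}$. We show that
it is equivalent to each of (1)--(4). Proposition~\ref{prop:Criterion} gives
$(0) \Rightarrow (1)$, and the implications
$(0) \Rightarrow (3) \Rightarrow (4)$ are immediate from \eqref{eq:Approx}.

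Call $A$ a {\em subquotient} of a unital local algebra $B$ if there are a
unital subalgebra $B' \subseteq B$ and a surjective homomorphism
$\pi:B' \to A$. In this situation, choose a linear section
$\sigma:A \to B'$ of $\pi$ and extend $\varphi \circ \pi$ to a linear form
$\psi$ on $B$. Then
\begin{equation} \label{eq:Subquotient}
\psi(\sigma a_1 \cdots \sigma a_l)=\varphi(a_1 \cdots a_l),
\end{equation}
and the only eigenvalue of multiplication by $\sigma a$ on $B$ is $\eps(a)$.

\begin{lm} \label{lm:Subquotient}
If $A$ is a subquotient of a smoothable local algebra $B$, then
$\rho(A) \leq \dim B$.
\end{lm}

\begin{proof}
Write the multiplication on $B$ as a limit of multiplications $*$ that
define algebras isomorphic to $\CC^{\dim B}$. The characters $\chi_i$ of
$(B,*)$ form a basis of $B^*$, so $\psi=\sum_i w_i\chi_i$ for suitable
$w_i$. Set $p_i:=\chi_i \circ \sigma$. By continuity of eigenvalues,
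$p_i \to \eps$. Furthermore,
$\sum_i w_i p_i(a)^l=\psi(\sigma a * \cdots * \sigma a)$, and this tends to
$\varphi(a^l)$ by \eqref{eq:Subquotient}.
\end{proof}

Since $A$ is a subalgebra of $A\pad{k}$, the lemma gives
$(1) \Rightarrow (0)$. A surjection from a smoothable algebra onto $A$
factors through one local factor, and that factor is smoothable. So the
lemma also gives $(2) \Rightarrow (0)$.

It remains to prove $(4) \Rightarrow (2)$. The argument is standard, compare
\cite{Buczynska14}. Let $\PP$ be the projective space whose linear forms are
the elements of $A$, and embed $Z:=\Spec A$ into $\PP$ so that the
restriction of forms to $Z$ is the multiplication map $S^D A \to A$. As a
linear form on $S^D A$, $P_D$ is this map followed by $\varphi$. For a
subscheme $\Gamma \subseteq \PP$, let $I_\Gamma \subseteq S^D A$ be the
degree-$D$ part of its ideal.

A finite scheme of length at most $D+1$ imposes independent conditions on
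forms of degree $D$. Hence $\Gamma \mapsto I_\Gamma$ is a morphism from the
Hilbert scheme of $N$ points in $\PP$ to a Grassmannian. By (4), $P_D$ is a
limit of linear forms each of which vanishes on $I_\Gamma$ for some reduced
$\Gamma$ of length $N$. As the Hilbert scheme is projective, $P_D$ vanishes
on $I_\Gamma$ for some smoothable $\Gamma$ of length $N$. It also vanishes
on $I_Z$. Since $\Gamma \cup Z$ has length at most $N+n \leq D+1$, a
comparison of codimensions shows that $I_\Gamma+I_Z=I_{\Gamma \cap Z}$. The
image of this space in $A$ is the ideal of $\Gamma \cap Z$ in $Z$, and we
have shown that $\varphi$ vanishes on it. By nondegeneracy of the form, this
ideal is zero. So $Z \subseteq \Gamma$, which is (2).

\subsection{Completing the proof}

\begin{prop} \label{prop:Degeneration}
If $A$ is a subquotient of a local Gorenstein algebra $C$ of dimension
$N=n+k$, then $A\pad{k}$ is a degeneration of $C$.
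\end{prop}

\begin{proof}
Let $E$ be the quadratic space $A\pad{k}$, and let $\cC$ be the closure of
the constructible set of tensors in $X(E)$ whose algebra is isomorphic to
$C$. Choose $\sigma$ and $\psi$ as in \eqref{eq:Subquotient}, and write
$\psi$ as a limit of linear forms $\psi'$ that do not vanish on the socle of
$C$. The form $(b|b'):=\psi'(bb')$ on $C$ is nondegenerate. An isometry from
$C$ to $E$ therefore turns the multiplication on $C$ into a tensor
$S \in \cC$, and $\sigma$ into a linear map $\iota:A \to E$.

The pairs $(S,\iota)$ satisfy the hypothesis of
Proposition~\ref{prop:Closed}. For trees, this follows from
\eqref{eq:Subquotient} and Lemma~\ref{lm:Values}(1). For all other graphs,
the two sides are equal even before taking the limit, by
Lemma~\ref{lm:Values}(2). So the tensor of $A\pad{k}$ lies in $\cC$.
\end{proof}

Now write $A$ as a quotient of $P/(x_1,\ldots,x_m)^{s+1}$, set
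$Q:=(s+1)^m$, and substitute $x_i \mapsto t^{Q+(s+1)^{i-1}}$. The monomials
of degree at most $s$ are mapped to distinct powers of $t$ with exponents
less than $(s+1)Q$, and all other monomials to powers with exponents greater
than $(s+1)Q$. Hence $A$ is a subquotient of $\CC[t]/(t^N)$ for all
$N \geq (s+1)^{m+1}$. Proposition~\ref{prop:Degeneration} then gives the
last statement of Theorem~\ref{thm:Main}. \qed

\section{Proof of Theorem~\ref{thm:Bounds}} \label{sec:Bounds}

\subsection{The two bounds}
We have shown that $A\pad{k}$ is smoothable if $n+k \geq R(m,s)$. By the
Alexander-Hirschowitz theorem \cite{Alexander95},
\[ r(m,j)=\left\lceil \frac{1}{m}\binom{m+j-1}{j} \right\rceil, \]
except that $r(m,2)=m$, and that $r(m,j)$ is larger by one for
$(m,j)=(3,4)$, $(4,4)$, $(5,4)$, $(5,3)$. In the sum over
$0 \leq j \leq s$, the term $j=2$ exceeds $\frac{1}{m}\binom{m+1}{2}$ by
$(m-1)/2$. Rounding in the other $s$ terms costs at most $s$, and the
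sporadic exceptions cost at most $2$. Hence
\[ R(m,s) \leq \frac{1}{m}\binom{m+s}{s}+s+\frac{m+3}{2}, \]
which proves the first statement.

The second is a dimension count in the style of \cite{Iarrobino84}. Let $A$
be the apolar algebra of $F=F_0+\cdots+F_s$, with $F_j$ homogeneous of
degree $j$. Then
\[ P_s(t_0+t_1\partial_{x_1}+\cdots+t_m\partial_{x_m})
=\sum_{j=0}^s \frac{s!}{(s-j)!}\,t_0^{s-j}F_j(t_1,\ldots,t_m). \]
For general $F$, this is a general form of degree $s$ in $m+1$ variables. If
$A\pad{k}$ is smoothable, then by Theorem~\ref{thm:Main} this form has
border rank at most $n+k$. That forces $(n+k)(m+1) \geq \binom{m+s}{s}$.
\qed

\subsection{Splitting off squares}
The following is a version of a known normal form
\cite{Iarrobino94,Casnati15,Casnati16}.

\begin{lm} \label{lm:Split}
Let $B$ be a local Gorenstein algebra with maximal ideal $M$ and
$c:=\dim M^2 \geq 1$. Then $B=A\pad{W}$ for a local Gorenstein algebra $A$
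with $2 \leq \dim A \leq 2c$.
\end{lm}

\begin{proof}
The nonzero ideal $M^2$ contains $z$. Set $K:=(M^2)^\perp=\Ann(M^2)$, so
that $K \subseteq z^\perp=M$. The radical of the form on $K$ is
$K \cap M^2$. It contains $z$, and $(z|1)=1$, so it has a complement $W$ in
$K$ with $W \perp 1$. Then $W$ is nondegenerate, and
$\dim W \geq \dim K-c=\dim B-2c$.

The space $A:=W^\perp$ contains $1$ and $M^2$. It is therefore a local
subalgebra with a nondegenerate form, and $2 \leq \dim A \leq 2c$. For
$b \in M$ and $u \in W$, the product $bu$ is annihilated by $M$, so
$bu=(bu|1)z=(b|u)z$. It follows that $uu'=(u|u')z$ for $u,u' \in W$ and that
$au=\eps(a)u$ for $a \in A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Square}]
If $c=0$, then $B$ is $\CC$ or $\CC[t]/(t^2)$, hence smoothable. Otherwise,
write $B=A\pad{W}$ as in Lemma~\ref{lm:Split}. By Theorem~\ref{thm:Main},
$B$ is smoothable if $\dim B \geq 2^{2c-1}$. The embedding dimension of $A$
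is less than $2c$, and its socle degree is at most that of $B$, so
Theorem~\ref{thm:Bounds} gives the bound $O(c^{s-1})$.

For the last statement, let $A$ be the apolar algebra of a general
polynomial of degree $3$ in $m=c-1$ variables. It has Hilbert function
$(1,m,m,1)$. So it has dimension $2c$, and $\dim M^2=c$ in each of its
paddings. By Theorem~\ref{thm:Bounds}, the paddings of dimension less than
$(m+2)(m+3)/6$ are not smoothable.
\end{proof}

\begin{re}
We do not know whether the bound $2^{n-1}$ in Theorem~\ref{thm:Main} can be
replaced by a polynomial in $n$; by the above, its degree would be at least
$2$. A form $F$ of degree $D$ is, up to a scalar, a restriction of the form
$P_D$ of its apolar algebra. So a polynomial bound would imply that the
border rank of every form is polynomially bounded by the dimension of the
span of its partial derivatives of all orders.
\end{re}

\section{Proof of Theorem~\ref{thm:Odeco}} \label{sec:Odeco}

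\subsection{Tensors of order three}
We use the decomposition \eqref{eq:Decomposition}, and the fact that
$Y(E)+Y(E') \subseteq Y(E \oplus E')$.

\begin{proof}[Proof of Theorem~\ref{thm:Odeco}]
(1) A subalgebra of an associative algebra is associative. Conversely, let
$T \in X(V)$. The one-dimensional summands $V_i$ have strongly odeco
tensors. All other summands are punctual, and they have finite $\rho$ by
Proposition~\ref{prop:Upper} and Lemma~\ref{lm:Nilpotent}. By
Proposition~\ref{prop:Criterion}, each of them has a padding whose tensor is
a limit of strongly odeco tensors. Let $S$ be the orthogonal sum of all
these tensors.

(2) Suppose that $T \in X(V)$ has a smoothable unital part. Then each $V_i$
is smoothable, so its tensor lies in $Y(V_i)$. This is clear if
$\dim V_i=1$, and otherwise it follows from Lemma~\ref{lm:Subquotient} and
Proposition~\ref{prop:Criterion} with $W=0$. If $\dim W \geq 2^{n+1}$, then
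the tensor of $V_{\mathrm{nil}}$ lies in $Y(V_{\mathrm{nil}} \oplus W)$ by
Lemma~\ref{lm:Nilpotent} and Proposition~\ref{prop:Criterion}. Hence
$T \in Y(V \oplus W)$.

Conversely, let $T \in Y(V \oplus W)$. Then $\mu_T$ is associative, and
$V \oplus W$ is a degeneration of $\CC^N$, where $N=\dim(V \oplus W)$.
Adjoin a unit element in the ordinary way. The algebra
$\CC 1 \oplus V \oplus W$ is a degeneration of $\CC^{N+1}$, and the unital
part of $V$ is a direct factor of it. So the unital part is smoothable.

(3) All Gorenstein algebras of dimension at most $13$ are smoothable
\cite{Casnati15}. There is a non-smoothable one of dimension $14$
\cite{Iarrobino78,Casnati15}, and its product with $\CC^{n-14}$ is a
non-smoothable one of dimension $n$. Now apply (2).
\end{proof}

\subsection{Tensors of higher order}
Let $d \geq 3$ and $T \in S^d V$. Robeva's equations \cite{Robeva16} say
that the contraction of two copies of $T$ along one index is symmetric in
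all $2d-2$ remaining indices. They imply that the operators on $V$ given by
$T(a_1,\ldots,a_{d-2},.\,,.)$ commute. We call $T$ {\em nilpotent} if all of
these operators are nilpotent.

\begin{thm} \label{thm:Higher}
Let $T \in S^d V$ be nilpotent and satisfy Robeva's equations. If $\dim W$
is sufficiently large in terms of $d$ and $\dim V$, then $T$ is a limit of
tensors $\sum_i \lambda_i e_i^{\otimes d}$, where $(e_i)_i$ is an
orthonormal basis of $V \oplus W$.
\end{thm}

\begin{proof}
We now use graphs whose vertices have degree $d$, so that
$l=v(d-2)+2-2g$. Set $E:=V \oplus W$ and $N:=\dim E$. The orbit of $T$
together with the inclusion $V \to E$ is the set of pairs $(\iota T,\iota)$
with $\iota$ an isometric embedding. This set is closed, so
Proposition~\ref{prop:Closed} holds for $T \in S^d E$, with the same proof.

We first compute the invariants of $T$. If $G$ contains a cycle, expand all
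edges outside the cycle in an orthonormal basis. This writes $T_G$ as a
linear combination of traces of nonempty products of commuting nilpotent
operators, so $T_G=0$.

Let $G$ be a tree. By Robeva's equations, $T_G$ does not change if we
permute the $2d-2$ branches attached to two adjacent vertices. Suppose that
a longest path in $G$ misses some vertex. Then an interior vertex $\alpha$
of the path has a neighbour $\beta$ off the path. Exchanging a branch at
$\beta$ with a branch at $\alpha$ that continues the path gives a tree with
a longer path. So we may assume that all vertices lie on one path. Every
vertex then carries a leg, and the same moves permute the legs arbitrarily.
Thus $T_G$ is a symmetric multilinear form $T_v$ that depends only on the
number $v$ of vertices. It vanishes for $v \geq \dim V$, since its values
are matrix entries of products of $v$ commuting nilpotent operators.

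Let $\psi$ be the linear form on the symmetric algebra of $V$ that is given
by $T_v$ in degree $v(d-2)+2$, for all $v \geq 0$, and that vanishes in all
other degrees. For $N$ large, Lemmas~\ref{lm:Functional}
and~\ref{lm:Weights} give sequences $p_1,\ldots,p_N \to 0$ in $V^*$ and
nonzero $w_i$ with $|w_i| \to \infty$ such that
$\sum_i w_i\,\mathrm{ev}_{p_i} \to \psi$. Fix an orthonormal basis $(e_i)_i$
of $E$, choose $\xi_i$ with $\xi_i^2=w_i$, and set
\[ S:=\sum_i \xi_i^{2-d}e_i^{\otimes d}, \qquad
\iota a:=\sum_i \xi_i\,p_i(a)\,e_i. \]
Since $l-v(d-2)=2-2g$, we obtain
\[ S_G(\iota a_1,\ldots,\iota a_l)=\sum_i w_i^{1-g}p_i(a_1)\cdots p_i(a_l).
\]
For $g=0$ this tends to $T_v(a_1,\ldots,a_l)$. For $g=1$ we have
$l \geq 1$, so it tends to $0$, and for $g \geq 2$ it tends to $0$ because
$|w_i| \to \infty$. Proposition~\ref{prop:Closed} completes the proof.
\end{proof}

\subsection{The converse of unitalisation}
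It is shown in \cite[Section 6]{Biaggi22} that $T \in Y(V)$ implies
$\widetilde{T} \in Y(\widetilde{V})$, and the converse is left open there.
For nilpotent tensors, it fails by exactly one dimension.

\begin{prop}
If $T \in X(V)$ is nilpotent and $\widetilde{T} \in Y(\widetilde{V})$, then
$T \in Y(V \oplus \CC)$. For $\dim V=14$, there is such a tensor with
$T \notin Y(V)$.
\end{prop}

\begin{proof}
Let $n:=\dim V$. By Proposition~\ref{prop:Criterion} we have
$\rho(\widetilde{V}) \leq n+2$. So $\rho(V) \leq n+1$ by
Lemma~\ref{lm:Nilpotent}, and Proposition~\ref{prop:Criterion} gives the
first statement.

Now let $n=14$, and let $Z(V)$ be the union of the spaces $S^3 U$ over all
maximal isotropic subspaces $U \subseteq V$. By \cite[Section 5]{Biaggi22},
this is a closed subvariety of $X(V)$ of dimension
$\binom{9}{3}+\binom{7}{2}=105$, and it consists of nilpotent tensors. The
irreducible variety $Y(V)$ also has dimension $105$, and it contains tensors
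that are not nilpotent. So $Z(V) \not\subseteq Y(V)$, and hence there is a
$U$ such that a general $T \in S^3 U$ does not lie in $Y(V)$.

For such $T$, the algebra $\widetilde{V}$ has Hilbert function $(1,7,7,1)$.
Bertone, Cioffi and Roggero \cite{Bertone22} proved that all local
Gorenstein algebras with this Hilbert function are smoothable. By
Lemma~\ref{lm:Subquotient} and Proposition~\ref{prop:Criterion}, we have
$\widetilde{T} \in Y(\widetilde{V})$.
\end{proof}

\begin{thebibliography}{DGLRS12}

\bibitem[Abr96]{Abrams96}
Lowell Abrams.
\newblock Two-dimensional topological quantum field theories and Frobenius
algebras.
\newblock {\em J. Knot Theory Ramifications}, 5(5):569--587, 1996.

\bibitem[AH95]{Alexander95}
James Alexander and Andr\'e Hirschowitz.
\newblock Polynomial interpolation in several variables.
\newblock {\em J. Algebraic Geom.}, 4(2):201--222, 1995.

\bibitem[BB14]{Buczynska14}
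Weronika Buczy\'nska and Jaros{\l}aw Buczy\'nski.
\newblock Secant varieties to high degree Veronese reembeddings,
catalecticant matrices and smoothable Gorenstein schemes.
\newblock {\em J. Algebraic Geom.}, 23(1):63--90, 2014.

\bibitem[BCR22]{Bertone22}
Cristina Bertone, Francesca Cioffi, and Margherita Roggero.
\newblock Smoothable Gorenstein points via marked schemes and double-generic
initial ideals.
\newblock {\em Exp. Math.}, 31, 2022. arXiv:1712.06392.

\bibitem[BDHR17]{Boralevi17}
Ada Boralevi, Jan Draisma, Emil Horobe\c{t}, and Elina Robeva.
\newblock Orthogonal and unitary tensor decomposition from an algebraic
perspective.
\newblock {\em Israel J. Math.}, 222(1):223--260, 2017.

\bibitem[BDS22]{Biaggi22}
Benjamin Biaggi, Jan Draisma, and Tim Seynnaeve.
\newblock On the quadratic equations for odeco tensors.
\newblock arXiv preprint, June 2022.

\bibitem[BJ17]{Buczynski17}
Jaros{\l}aw Buczy\'nski and Joachim Jelisiejew.
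\newblock Finite schemes and secant varieties over arbitrary characteristic.
\newblock {\em Differential Geom. Appl.}, 55:13--67, 2017.

\bibitem[BL16]{Blaser16}
Markus Bl\"aser and Vladimir Lysikov.
\newblock On degeneration of tensors and algebras.
\newblock In {\em 41st International Symposium on Mathematical Foundations
of Computer Science}, 2016.

\bibitem[CENR10]{Casnati13}
Gianfranco Casnati, Juan Elias, Roberto Notari, and Maria Evelina Rossi.
\newblock Poincar\'e series and deformations of Gorenstein local algebras
with low socle degree.
\newblock 2010. arXiv:1005.1677.

\bibitem[CJN15]{Casnati15}
Gianfranco Casnati, Joachim Jelisiejew, and Roberto Notari.
\newblock Irreducibility of the Gorenstein loci of Hilbert schemes via ray
families.
\newblock {\em Algebra Number Theory}, 9(7):1525--1570, 2015.

\bibitem[CN16]{Casnati16}
Gianfranco Casnati and Roberto Notari.
\newblock A structure theorem for 2-stretched Gorenstein algebras.
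\newblock {\em J. Commut. Algebra}, 8, 2016. arXiv:1312.2191.

\bibitem[DGLRS12]{Draisma12}
Jan Draisma, Dion Gijswijt, L\'aszl\'o Lov\'asz, Guus Regts, and Alexander
Schrijver.
\newblock Characterizing partition functions of the vertex model.
\newblock {\em J. Algebra}, 350:197--206, 2012.

\bibitem[DR13]{Draisma13}
Jan Draisma and Guus Regts.
\newblock Tensor invariants for certain subgroups of the orthogonal group.
\newblock {\em J. Algebraic Combin.}, 38, 2013. arXiv:1202.3940.

\bibitem[Iar84]{Iarrobino84}
Anthony Iarrobino.
\newblock Compressed algebras: Artin algebras having given socle degrees and
maximal length.
\newblock {\em Trans. Amer. Math. Soc.}, 285(1):337--378, 1984.

\bibitem[Iar94]{Iarrobino94}
Anthony Iarrobino.
\newblock Associated graded algebra of a Gorenstein Artin algebra.
\newblock {\em Mem. Amer. Math. Soc.}, 107(514), 1994.

\bibitem[IE78]{Iarrobino78}
Anthony Iarrobino and Jacques Emsalem.
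\newblock Some zero-dimensional generic singularities; finite algebras
having small tangent space.
\newblock {\em Compositio Math.}, 36(2):145--188, 1978.

\bibitem[JJ26]{Jagiella26}
Jakub Jagie{\l}{\l}a and Joachim Jelisiejew.
\newblock Unrestrictions and concise secant varieties.
\newblock 2026. Preprint, arXiv:2604.24879.

\bibitem[Koi21]{Koiran21}
Pascal Koiran.
\newblock Orthogonal tensor decomposition and orbit closures from a linear
algebraic perspective.
\newblock {\em Linear Multilinear Algebra}, 69(13):2353--2388, 2021.

\bibitem[MFK94]{Mumford94}
David Mumford, John Fogarty, and Frances Kirwan.
\newblock {\em Geometric invariant theory}.
\newblock Springer, third edition, 1994.

\bibitem[Osz26]{Oszer26}
Piotr Oszer.
\newblock Deformations of the connected sum of Gorenstein algebras.
\newblock 2026. Preprint, arXiv:2601.03179.

\bibitem[Rob16]{Robeva16}
Elina Robeva.
\newblock Orthogonal decomposition of symmetric tensors.
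\newblock {\em SIAM J. Matrix Anal. Appl.}, 37(1):86--102, 2016.

\bibitem[Sze07]{Szegedy07}
Bal\'azs Szegedy.
\newblock Edge coloring models and reflection positivity.
\newblock {\em J. Amer. Math. Soc.}, 20(4):969--988, 2007.

\bibitem[Wey39]{Weyl39}
Hermann Weyl.
\newblock {\em The classical groups. Their invariants and representations}.
\newblock Princeton University Press, 1939.

\end{thebibliography}

\end{document}
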